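\documentclass[a4paper,USenglish,runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs,cite,hyperref}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\N}{N}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}

\title{The Segment Number: \\ A Short Proof of the Upper Bound \\
  for Triconnected 4-Regular Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Segment Number: A Short Proof for 4-Regular Planar Graphs}
\authorrunning{}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  The \emph{segment number} of a planar graph measures how few line
  segments suffice to form a crossing-free straight-line drawing of it.
  Goe\ss{}mann, Klawitter, Klemz, Klesen, Kobourov, Kryven, Wolff, and
  Zink [WG'22] proved that each triconnected 4-regular plane graph on $n$
  vertices has a convex drawing with at most $n+3$ segments.  Their proof
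  decomposes the graph recursively along special systems of paths.

  We give a short proof that needs no decomposition.  Starting from any
  convex drawing, we straighten the vertices one at a time until each
  internal vertex of degree at least~4 is the midpoint of two of its
  neighbors.  The argument does not use an upper bound on the degrees.
  Hence it also shows that $2n-3$ segments suffice for 4-connected
  triangulations, for which Durocher and Mondal had obtained $(9n-9)/4$.
\end{abstract}

\section{Introduction}

One way to judge a drawing of a graph is to count the geometric objects
from which it is assembled.  Schulz~\cite{Schulz} calls this number the
\emph{visual complexity} of the drawing.  In a straight-line drawing, the
natural objects are the \emph{segments}, that is, the maximal paths whose
edges lie on a common line.  Minimizing their number over all crossing-free
straight-line drawings of a planar graph gives its \emph{segment number}, a
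parameter due to Dujmovi\'c, Eppstein, Suderman, and Wood~\cite{DESW}.

\paragraph{Previous work.}

Dujmovi\'c et al.~\cite{DESW} drew every triconnected planar graph on $n$
vertices with at most $5n/2-3$ segments, and they found triangulations that
need $2n-O(1)$ segments.  Durocher and Mondal~\cite{DM} obtained the upper
bounds $(7n-10)/3$ for triangulations and $(9n-9)/4$ for 4-connected
triangulations.  For triconnected cubic planar graphs other than~$K_4$, the
exact value is $n/2+3$~\cite{MNBR,IMS}.

Goe\ss{}mann et al.~\cite{Source} settled the triconnected 4-regular case
up to an additive constant: $n+3$ segments always suffice, even for a
convex drawing with prescribed outer face, and $n$ segments are sometimes
necessary.  Building on work of Hong and Nagamochi~\cite{HN08,HN10}, they
cut the graph recursively along so-called archfree paths.  The hardest case
calls for three such paths that form a ``windmill''.  These are found by a
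sequence of reroutings whose analysis repeatedly uses that no degree
exceeds~4.  We are not aware of another proof of their bound.

\paragraph{Other related work.}

Our tools come from the theory of barycentric drawings, which goes back to
Tutte~\cite{Tutte63} and, for asymmetric weights, to
Floater~\cite{Floater}.  Floater and Gotsman~\cite{FG} morph a drawing by
varying the weights.  Chambers et al.~\cite{CELP} and Erickson and
Lin~\cite{EL} vary them one edge at a time and observe that all vertices
then move in parallel, as in the unidirectional morphs of Alamdari et
al.~\cite{Morph}.  We use the analogous motion for one vertex at a time.

The work closest to ours in technique is that of Aerts and
Felsner~\cite{AF}.  They enforce an angle of~$\pi$ at a vertex by writing
the vertex as a convex combination of just two neighbors; see also the
random walks of Kenyon and Sheffield~\cite{KS}.  Aerts and Felsner assume
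that a suitable assignment of these pairs of neighbors is given, whereas
our task is to find one.  The two counting arguments in our
Lemma~\ref{lem:planar}, for angles and for covering triangles, are known
from proofs of Tutte-type theorems; see~\cite[proof of Thm.~1, steps 5
and~6]{AF} and~\cite{LWZ}.

\begin{table}[t]
  \centering
  \begin{tabular}{@{}l@{\qquad}l@{\qquad}l@{}}
    \toprule
    Graph class & Earlier bound & Bound proved here \\
    \midrule
    planar 3-conn.\ 4-reg. & $n+3$ \cite{Source}
      & $n+3$ (Thm.~\ref{thm:main}) \\
    triangulation, min.\ degree $\ge4$ & $(7n-10)/3$ \cite{DM}
      & $2n-3$ (Cor.~\ref{cor:tri}) \\
    4-conn.\ triangulation & $(9n-9)/4$ \cite{DM}
      & $2n-3$ (Cor.~\ref{cor:tri}) \\
    \bottomrule
  \end{tabular}
  \medskip
  \caption{Upper bounds on the segment number of $n$-vertex graphs.}
  \label{tab:results}
\end{table}

\paragraph{Contribution and outline.}

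In Sect.~\ref{sec:main}, we reprove the bound of Goe\ss{}mann et al.\ in
full, including convexity and the prescribed outer face
(Theorem~\ref{thm:main}).  We also recover their more general extension
theorem (Corollary~\ref{cor:extension}) and a polynomial running time.  The
new step is Lemma~\ref{lem:straighten}, by which any internal vertex of
degree at least~4 can be straightened without bending the vertices that are
already straight.  The only drawing theorem needed for the bound is the
classical existence of convex drawings.  In Sect.~\ref{sec:further}, we
note consequences for other graph classes; see Table~\ref{tab:results}.

\paragraph{Notation and terminology.}

Throughout, graphs are simple, 2-connected, and \emph{plane}, that is, they
come with an embedding and an outer face.  Vertices and edges on the cycle
that bounds the outer face are \emph{outer}.  All other vertices, edges,
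and faces are \emph{internal}.  We write $\V(G)$ for the vertex set of~$G$
and $\N(u)$ for the set of neighbors of a vertex~$u$.  As in~\cite{Source},
$G$ is \emph{internally 4-regular} if its maximum degree is at most~4 and
each internal vertex has degree exactly~4.  It is \emph{internally
3-connected} if joining a new vertex to all outer vertices makes it
3-connected.

A \emph{placement} of~$G$ is an arbitrary map
$p\colon\V(G)\to\mathbb{R}^2$.  It is a \emph{drawing} if, with straight
edges, it realizes the embedding and the outer face of~$G$ without
crossings or overlaps.  A drawing is \emph{convex} if every face, including
the outer one, is bounded by a convex polygon; angles of~$\pi$ are allowed.
A vertex~$u$ is \emph{balanced} under a placement~$p$ if $p(u)$ lies in the
convex hull of $p(\N(u))$.

\section{Triconnected 4-Regular Planar Graphs}
\label{sec:main}

In this section we prove the upper bound of $n+3$ segments.

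\paragraph{Overview.}

Like Goe\ss{}mann et al., we aim for a drawing in which only three vertices
fail to be interior to a segment.  We begin with a convex drawing and write
each internal vertex as a convex combination of its neighbors, using only
two neighbors if the vertex has already been straightened.  Then we drag
one vertex~$v$ and let the others follow according to their equations.  We
will see that the drawing stays convex while~$v$ ranges over the interior
of the convex hull of $\deg(v)$ fixed points, one for each neighbor.  If
$\deg(v)\ge4$, then two of these points span a line segment through this
interior, and moving~$v$ onto it straightens~$v$.

\paragraph{Existence of convex drawings.}

Let the outer cycle of~$G$ be drawn as a convex polygon.  This polygon is
\emph{compatible} with~$G$ if the boundary of each internal face meets each
side (that is, each segment) of the polygon in a path, in a single vertex,
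or not at all.  The following classical result provides our initial
drawing.

\begin{proposition}[Tutte~\cite{Tutte60}, Thomassen~\cite{Thomassen}]
  \label{prop:convex}
  If $G$ is internally 3-connected, then every compatible convex polygon
  extends to a convex drawing of~$G$.
\end{proposition}

If $G$ is 3-connected, then two faces share at most a vertex or an edge, so
every convex drawing of the outer cycle is compatible.

In a drawing, an internal vertex is unbalanced exactly if one of its angles
exceeds~$\pi$.  This gives a convenient test for convexity.

\begin{observation}
  \label{obs:convex}
  A drawing whose outer polygon is convex is a convex drawing if and only
  if all internal vertices are balanced.
\end{observation}

\paragraph{A criterion for planarity.}

Let $T$ be a graph whose internal faces are triangles.  Consider such a
face, with vertices $a,b,c$ in counterclockwise order.  Its \emph{area}
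under a placement~$p$ is the signed quantity
$\frac12\det\big(p(b)-p(a),\,p(c)-p(a)\big)$.

\begin{lemma}
  \label{lem:planar}
  Let $p$ be a convex drawing of~$T$, and let $p'$ be a placement that
  agrees with~$p$ on the outer vertices.  Suppose that, under~$p'$, all
  internal vertices are balanced and no internal face has area~$0$.  Then
  all these areas are positive, and $p'$ is a drawing of~$T$.
\end{lemma}

\begin{proof}
  Let $P$ be the closed region bounded by the outer polygon.  Call an
  internal edge a \emph{fold} if the areas of its two faces under~$p'$ have
  opposite signs.  We first show that there are no folds.

  For a vertex~$u$, let $\theta(u)$ and $\theta'(u)$ be the sums of the
  unsigned angles at~$u$ of the incident internal faces under~$p$ and~$p'$,
  respectively.  Thus $\theta(u)=2\pi$ if $u$ is internal, and
  $0<\theta(u)\le\pi$ if $u$ is outer.  The angles of each triangle add up
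  to~$\pi$, so
  \begin{equation}
    \label{eq:angles}
    \textstyle\sum_u\theta'(u)=\sum_u\theta(u).
  \end{equation}
  List the internal faces at~$u$ in their counterclockwise order in~$p$,
  starting at an outer edge if $u$ is outer.  Let $\delta_1,\dots,\delta_k$
  be their angles at~$u$ under~$p'$, each with the sign of the area of its
  face, so that $\theta'(u)=\sum_i|\delta_i|$.  The partial sums
  $s_j=\delta_1+\dots+\delta_j$ for $0\le j\le k$ are the directions of the
  edges at~$u$ under~$p'$, measured from the first edge.  We have
  $s_k\equiv\theta(u)\pmod{2\pi}$ since the first and the last edge either
  coincide or are outer edges, which have not moved.  There are two cases.
  \begin{itemize}
  \item If $s_k\ne0$, then $\theta'(u)\ge|s_k|\ge\theta(u)$.  The first
    inequality is strict if $u$ is incident to a fold.
  \item If $s_k=0$, then $u$ is internal and hence balanced.  Therefore
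    $d=\max_j s_j-\min_j s_j$ is at least~$\pi$.  The cyclic sequence
    $(s_j)$ travels from its minimum to its maximum and back, so
    $\theta'(u)\ge2d\ge2\pi=\theta(u)$.  Edges at which the minimum or the
    maximum is attained are folds.  If $\theta'(u)=\theta(u)$, then
    $d=\pi$, so two folds leave~$u$ in opposite directions.
  \end{itemize}
  In both cases $\theta'(u)\ge\theta(u)$, so \eqref{eq:angles} forces
  equality at every vertex.  It follows that, under~$p'$, each endpoint of
  a fold lies strictly between two other endpoints of folds.  A nonempty
  finite point set has an extreme point, so there are no folds.  Hence all
  areas have the same sign.  They add up to the area of~$P$, so they are
  positive.

  It remains to check that the map $\varphi\colon P\to\mathbb{R}^2$ that
  sends each $p(u)$ to $p'(u)$ and is affine on each triangle is injective.
  Note that $\varphi$ is the identity on~$\partial P$.  Let $z$ be a point
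  that is not on the image of an edge, and add up the winding numbers
  around~$z$ of the boundaries of the image triangles.  As all areas are
  positive, this counts the image triangles that contain~$z$.  As the
  internal edges cancel, the result is~$1$ if $z\in P$ and~$0$ otherwise.
  In particular, $\varphi(P)\subseteq P$.  Moreover, $\varphi$ is an open
  map on the interior of~$P$: the two image triangles at an internal edge
  lie on opposite sides of it, and those at an internal vertex wind around
  it at least once.  Thus interior points are mapped to interior points.
  If two of them had the same image, then a nonempty open set would be
  covered twice, contrary to our count.  Hence $\varphi$ is a homeomorphism
  of~$P$ that fixes~$\partial P$, and $p'$ is a drawing.  \qed
\end{proof}

\paragraph{Straightening a vertex.}

Let $p$ be a convex drawing of~$G$.  By Observation~\ref{obs:convex}, each
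internal vertex~$u$ satisfies a \emph{balance equation}
\begin{equation}
  \label{eq:balance}
  p(u)=\sum_{w\in\N(u)}\lambda_{uw}\,p(w),
  \qquad\text{where }\lambda_{uw}\ge0
  \text{ and }\sum_{w\in\N(u)}\lambda_{uw}=1.
\end{equation}
Weights may be zero.  In particular, being the midpoint of two neighbors is
a balance equation.

\begin{lemma}
  \label{lem:straighten}
  Let $p$ be a convex drawing of~$G$, and let $v$ be an internal vertex of
  degree at least~$4$.  For each internal vertex $u\ne v$, fix a balance
  equation that holds in~$p$.  Then $G$ has a convex drawing that agrees
  with~$p$ on the outer vertices, satisfies all fixed equations, and
  places~$v$ at the midpoint of two of its neighbors.
\end{lemma}

\begin{proof}
  We first describe how the other vertices follow~$v$.  Consider the random
  walk that steps from an internal vertex $u\ne v$ to its neighbor~$w$ with
  probability~$\lambda_{uw}$, and that stops when it is at~$v$ or at an
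  outer vertex.  Let $h(u)$ be the probability that the walk started at~$u$
  stops at~$v$.  Then $h(v)=1$, $h$ vanishes on the outer vertices, and
  $h(u)=\sum_w\lambda_{uw}h(w)$ for all other vertices~$u$.  Consequently,
  for every $x\in\mathbb{R}^2$, the placement
  \[
    p_x(u)=p(u)+h(u)\,x
  \]
  agrees with~$p$ on the outer vertices and satisfies all fixed equations.

  We have $h(u)<1$ for every $u\ne v$.  Indeed, choose the vertical
  direction such that the vertices have distinct heights in~$p$ and $u$ is
  above~$v$.  By~\eqref{eq:balance}, each internal vertex other than~$v$
  gives positive weight to a higher neighbor.  So, with positive
  probability, the walk climbs from~$u$ to an outer vertex and misses~$v$.

  For each $w\in\N(v)$, we can therefore write
  \begin{equation}
    \label{eq:q}
    p_x(w)-p_x(v)=\big(1-h(w)\big)\,(q_w-x),
    \qquad\text{where } q_w=\frac{p(w)-p(v)}{1-h(w)}.
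  \end{equation}
  Let $Q$ be the convex hull of the points~$q_w$, and let $Q^\circ$ be its
  interior.  The factors $1-h(w)$ are positive, so $v$ is balanced
  under~$p_x$ if and only if $x\in Q$.

  We claim that \emph{$p_x$ is a convex drawing for every $x\in Q^\circ$.}
  Triangulate the internal faces of the drawing~$p$ by adding straight
  edges, and call the resulting graph~$T$.  For $x\in Q$, all internal
  vertices are balanced under~$p_x$ in~$G$, and hence also in~$T$.  For an
  internal face~$f$ of~$T$, let $A_f(x)$ be its area under~$p_x$.  The
  function~$A_f$ is affine since its quadratic term is a multiple of
  $\det(x,x)=0$.  As $A_f(0)>0$, its zero set is a line or empty.  By
  Lemma~\ref{lem:planar}, all the functions~$A_f$ are positive at every
  point of~$Q^\circ$ that avoids these finitely many lines.  But $A_f$ is
  negative on one side of its line, so none of the lines meets the open
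  set~$Q^\circ$.  Thus Lemma~\ref{lem:planar} applies to every
  $x\in Q^\circ$.  We remove the added edges again, and the claim follows
  from Observation~\ref{obs:convex}.

  It remains to choose~$x$.  The points~$q_w$ lie on $\deg(v)\ge4$ distinct
  open rays from the origin, and $0\in Q$ since $v$ is balanced under
  $p=p_0$.  Hence these points are distinct and not all collinear.  We pick
  two of them, $q_a$ and~$q_b$, such that the open line segment between
  them lies in~$Q^\circ$.  If $Q$ has at least four corners, we take a
  diagonal.  Otherwise, $Q$ is a triangle and some~$q_a$ is not a corner.
  Then we let $q_b$ be the corner opposite the side that contains~$q_a$, or
  any corner if $q_a\in Q^\circ$.  Now
  \[
    x=\frac{(1-h(a))\,q_a+(1-h(b))\,q_b}{(1-h(a))+(1-h(b))}
  \]
  lies in~$Q^\circ$, so $p_x$ is a convex drawing.  Adding up \eqref{eq:q}
  for $w=a$ and $w=b$ yields $p_x(a)+p_x(b)=2p_x(v)$.  \qed
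\end{proof}

\paragraph{Algorithm.}

Our algorithm applies Lemma~\ref{lem:straighten} once per vertex.

\begin{theorem}
  \label{thm:midpoints}
  For every convex drawing of a plane graph~$G$, there is a convex drawing
  of~$G$ with the same positions of the outer vertices in which each
  internal vertex of degree at least~$4$ is the midpoint of two of its
  neighbors.
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:straighten} to the internal vertices of degree at
  least~4 in any order.  In each round, fix the midpoint equations of the
  vertices treated so far and arbitrary balance equations of the remaining
  ones.  Then a vertex that has become a midpoint stays one.  \qed
\end{proof}

Together with Proposition~\ref{prop:convex}, this yields the extension
theorem of Goe\ss{}mann et al.

\begin{corollary}[{\cite[Thm.~1]{Source}}]
  \label{cor:extension}
  If $G$ is internally 3-connected and internally 4-regular, then every
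  compatible convex polygon extends to a convex drawing of~$G$ in which
  every internal vertex is interior to a segment.
\end{corollary}

\begin{remark}
  Given an initial drawing with rational coordinates, the construction
  takes polynomial time.  We compute rational balance equations once, from
  the initial drawing, and keep the equation of each vertex until that
  vertex is treated.  In every round, both the current drawing and~$h$ then
  solve linear systems whose weights are initial weights or~$1/2$.  These
  systems are nonsingular because, by the climbing argument above, the
  corresponding walks stop with probability~1.  Hence all numbers keep
  polynomial length, regardless of the number of rounds.
\end{remark}

\paragraph{Universal upper bound.}

It remains to count the segments.

\begin{theorem}[{\cite[Thm.~2]{Source}}]
  \label{thm:main}
  Let $G$ be a plane graph on $n$ vertices that is 3-connected and
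  internally 4-regular.  Then $G$ has a convex drawing with at most $n+3$
  segments.
\end{theorem}

\begin{proof}
  Draw the outer cycle as a triangle, with any three outer vertices as
  corners.  Since $G$ is 3-connected, this polygon is compatible.
  Corollary~\ref{cor:extension} extends it to a convex drawing in which all
  vertices except for the three corners are interior to a segment.  Each
  segment has one more edge than it has interior vertices, and the segments
  partition the $m\le2n$ edges of~$G$.  So there are at most
  $m-(n-3)\le n+3$ segments.  \qed
\end{proof}

\section{Further Results and Open Problems}
\label{sec:further}

Theorem~\ref{thm:midpoints} allows vertices of arbitrarily large degree, so
the count above applies to all 3-connected plane graphs.

\begin{corollary}
  \label{cor:tri}
  A 3-connected plane graph with $n$ vertices, $m$ edges, and $t$ internal
  vertices of degree~$3$ has a convex drawing with at most $m-n+3+t$
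  segments.  In particular, $2n-3$ segments suffice if the minimum degree
  is at least~$4$, and hence for all 4-connected planar graphs.
\end{corollary}

\begin{proof}
  Draw the outer cycle as a triangle, and apply
  Proposition~\ref{prop:convex} and Theorem~\ref{thm:midpoints}.  Then at
  least $n-3-t$ vertices are interior to a segment, which gives the first
  bound.  For the second bound, use $t=0$ and $m\le3n-6$.  \qed
\end{proof}

The octahedron has segment number~9~\cite{KRW}, so it attains both $n+3$
and $2n-3$.

We close with two questions.  As $K_4$ shows, an internal vertex of
degree~3 cannot always be straightened.  Can one compensate for such
vertices and draw every triconnected planar graph with $2n+O(1)$ segments?
Finally, our construction gives no polynomial bound on the drawing area.
Do triconnected 4-regular planar graphs have drawings with $n+O(1)$
segments on a grid of polynomial size?

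\end{document}
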